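\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\theoremstyle{plain}
\newtheorem*{theorem}{Theorem 1}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{claim}[prop]{Claim}

\begin{document}

\title{A short proof of the continuity of the bending map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf R\'esum\'e}\\
Nous donnons une d\'emonstration courte d'un th\'eor\`eme de Lecuire : la
lamination de plissage d'une m\'etrique hyperbolique g\'eom\'etriquement finie
non fuchsienne d\'epend contin\^ument de cette m\'etrique, pour la topologie
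tubulaire. La preuve repose sur une in\'egalit\'e \'el\'ementaire entre trois
plans d'appui d'une enveloppe convexe.

\medskip
\noindent{\bf Abstract}\\
We give a short proof of a theorem of Lecuire: the bending lamination of a
geometrically finite, non-Fuchsian hyperbolic metric depends continuously on the
metric, for the tubular topology. The proof rests on an elementary inequality
between three support planes of a convex hull. This inequality controls the
bending away from the cusps, and it also accounts for the weight $\pi$ at a new
cusp.

\section*{Introduction}

Throughout, $M$ is a compact orientable $3$-manifold whose interior is
hyperbolisable and whose boundary has at least one component of genus $\geq 2$.
We write $\partial_{\chi<0}M$ for the union of these components and
$\ML(\partial M)$ for its space of measured geodesic laminations. Let $\GF(M)$ be
the space of isotopy classes of geometrically finite, non-Fuchsian hyperbolic
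metrics on $\Int M$, with the topology of bi-Lipschitz convergence on compact
sets. The boundary of the convex core of $\sigma\in\GF(M)$ is bent along a
measured lamination (\cite{Th}, \cite{EM}). Adding a closed leaf of weight $\pi$
for each rank one cusp, one gets the \emph{bending lamination}
$b(\sigma)\in\ML(\partial M)$.

For deformations which keep the cusps fixed, the continuity of $b$ goes back to
Keen and Series \cite{KS} and to Kamishima and Tan \cite{KT}, and Bonahon
\cite{Bo} proved a weak form of differentiability. When new cusps are allowed,
$b$ is no longer continuous, because the bending that accumulates on a pinched
curve may exceed $\pi$. Lecuire \cite{Le2} showed that nothing else goes wrong.
Write $\lambda\CR\mu$ if $\lambda$ and $\mu$ become equal once the weights of
their closed leaves are capped at $\pi$, and let $b_\CR(\sigma)$ be the class of
$b(\sigma)$.

\begin{theorem}[Lecuire]
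The map $b_\CR:\GF(M)\to\ML(\partial M)/\CR$ is continuous when its target
carries the tubular topology.
\end{theorem}

The tubular topology is recalled in section 2. Theorem 1 is the main theorem of
\cite{Le2} as corrected in its 2025 erratum, which shows that the earlier
statement, for the quotient topology, is false. The map $b_\CR$ is now known to
be proper onto its image \cite{Le3}, and Dular \cite{Du} used both results to
prove that it is a homeomorphism onto its image.

The only proof of Theorem 1 that we know is the one in \cite{Le2}, part of which
is adapted to Dehn fillings in \cite{Du}. It bounds the lengths of meridians from
below, extracts a limit of the boundary pleated surfaces by the compactness
theorem of \cite{CEG}, and shows that this limit is embedded. The bending
measures are compared through polygonal approximations with a bounded number of
planes and an error estimate from \cite{KS}. The weight $\pi$ is obtained from an
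auxiliary closed curve, quasi-geodesic estimates from \cite{Le1} and a lemma of
\cite{BO}.

We need none of these steps. The only convergence theorem for Kleinian groups
that we quote is the Hausdorff convergence of limit sets, which \cite{Le2} quotes
too. Our proof has two ideas. The first is to work \emph{outside} the convex
cores. There a point determines one support plane for each metric, and this plane
depends continuously on the point and on the metric. The second is to follow the
support planes along a geodesic of the boundary, using the bending itself as the
parameter. If $u$ is the hyperbolic sine of the distance from a fixed point of
the convex hull to the moving plane, then $u$ satisfies a discrete form of
\[
u''+u\geq 0 .
\]
This inequality has a maximum principle on intervals of length less than $\pi$.
The two sides of a rank one cusp violate that principle, so it takes a bending of
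almost $\pi$ to pass from one to the other in any nearby manifold.

The division of the problem, first away from the cusps and then across them, is
Lecuire's. The inequality above is the analogue of the classical one for the
support function of a plane convex set. Its companion in Lemma \ref{three}, which
says that inserting a support plane decreases the total angle, is due to Thurston
\cite{Th} and underlies the construction of the bending measure in \cite{EM}.
Paths of support planes are used in \cite{KS} and \cite{BC}, and our Lemma
\ref{local} plays the role of the uniform estimate of \cite{KS}. The thickening
of weighted leaves into bands comes from Thurston's description of projective
structures (see \cite{KT}), and the representation of planes by Lorentzian unit
vectors is the duality used in \cite{HR}.

Section 1 fixes the notation and lists the facts that we quote. Section 2
concerns laminations on surfaces. Section 3 contains the estimates on support
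planes, and Theorem 1 is deduced from them in section 4.

\section{Definitions}

Let $\sigma$ be a complete hyperbolic metric on $\Int M$. Choose an isometry
$D:\Int\tilde M\to\Hp^3$, with holonomy $\rho$. Let $C\subset\Hp^3$ be the convex
hull of the limit set and let $N=C/\rho(\pi_1(M))\subset\Int M$ be the
\emph{convex core}. The metric defines a point of $\GF(M)$ when $N$ has finite
volume and non-empty interior. In this case we have the following classical
description (\cite{Ma}, \cite[chapter 8]{Th}, \cite{EM}).

\begin{itemize}
\item[-] With its path metric, $\partial N$ is a complete hyperbolic surface of
finite area. It is bent along a compactly supported measured lamination, whose
closed leaves have weights less than $\pi$.
\item[-] Removing small neighbourhoods of the cusps from $N$ leaves a compact
manifold $N^0$, and $M-\Int N^0$ is a collar of $\partial M$. Sliding along this
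collar gives the \emph{marking}, a homeomorphism
$\partial N\to\partial_{\chi<0}M-P$ defined up to isotopy. Here $P$ is a
multi-curve with one component for each rank one cusp.
\item[-] Put a rank one parabolic fixed point at $\infty$ in the upper
half-space. Above some height, $C$ coincides with the \emph{slab} between two
distinct parallel vertical planes. The two sides of the slab cover the two cusps
of $\partial N$ adjacent to the corresponding component of $P$.
\end{itemize}

The lamination $b(\sigma)$ is the sum of $\pi P$ and of the image, under the
marking, of the bending lamination of $\partial N$.

The space $\GF(M)$ is first countable. A sequence $(\sigma_n)$ converges to
$\sigma$ if, after isotopies of $M$, the metric tensors converge uniformly on
compact subsets of $\Int M$. We always choose such representatives, and we give
the index $n$ to the objects attached to $\sigma_n$. The distance functions on
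$\Int\tilde M$ then converge locally uniformly, so we can arrange that $D_n\to D$
locally uniformly. Hence $\rho_n\to\rho$. Moreover the elements of $\pi_1(M)$
which move a base point by less than a given amount lie in a finite set
independent of $n$. So $\rho_n(\pi_1(M))$ converges geometrically to
$\rho(\pi_1(M))$; in other words the convergence is strong.

We quote the following theorem (\cite{Ta}, \cite[Theorem 4.1]{Mc}; see also
\cite{JM}): \emph{if a sequence of Kleinian groups converges strongly to a
non-elementary geometrically finite group, then the limit sets converge in the
Hausdorff topology.} In the projective model convex hulls are Euclidean, so the
closure of $C_n$ converges to the closure of $C$. We shall use two consequences:
every compact subset of $\Int C$ lies in $\Int C_n$ for large $n$, and the
nearest point retractions onto $C_n$ converge locally uniformly to the retraction
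onto $C$.

\section{Geodesic laminations and the tubular topology}

Let $S$ be a closed surface with a fixed hyperbolic metric. We regard a measured
lamination $\lambda$ on $S$ as an invariant, locally finite measure on the space
of geodesics of $\tilde S$, whose support consists of pairwise disjoint
geodesics. For a geodesic arc $k\subset S$, $\int_k d\lambda$ is the mass of the
set of geodesics meeting a given lift of $k$. Measured laminations of $\Hp^2$ are
treated in the same way, and measures converge in the weak$^*$ sense.

Suppose that no closed leaf of $\lambda$ has weight greater than $\pi$, and let
$P$ be the union of those of weight $\pi$. A \emph{test arc} for $\lambda$ is a
compact geodesic arc with no end on a closed leaf of $\lambda$. The basic
\emph{tubular} neighbourhoods of the class $\dot\lambda\in\ML(S)/\CR$ are built
from a suitable finite family of test arcs and a number $\eps>0$
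(\cite[Erratum]{Le2}, \cite{Le3}). They consist of the classes $\dot\mu$ such
that $|\int_k d\mu-\int_k d\lambda|<\eps$ for the arcs $k$ of the family which
miss $P$, and $\int_k d\mu>\pi-\eps$ for the others. Whatever the family,
$\dot\lambda_n$ converges to $\dot\lambda$ as soon as the following two
conditions hold:
\begin{itemize}
\item[a)] $\int_k d\lambda_n\to\int_k d\lambda$ for every test arc $k$ disjoint
from $P$;
\item[b)] $\liminf\int_k d\lambda_n\geq\pi$ for every test arc $k$ meeting $P$.
\end{itemize}

We next recall how a lamination is transferred to a cusped surface. Let $F$ be a
component of $\tilde S-\tilde P$ and let $G\subset\pi_1(S)$ be its stabiliser. A
complete hyperbolic structure of finite area on $F/G$ has a holonomy
$\phi:G\to \mathrm{Isom}(\Hp^2)$ and a \emph{boundary map}
$\xi:\partial\tilde S\to\partial\Hp^2$. This is a continuous, equivariant,
monotone surjection of circles. For each side $p$ of $F$, it collapses the closed
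arc of $\partial\tilde S$ lying beyond $p$ to a parabolic fixed point, written
$\xi(p)$, and it identifies no other points. When $\phi(g)$ is hyperbolic, $\xi$
sends the attracting fixed point of $g$ to that of $\phi(g)$.

Acting on endpoints, $\xi$ sends the geodesics which meet $F$ to geodesics of
$\Hp^2$ and collapses all the others. The lamination induced by $\lambda$ on the
cusped surface lifts to $\beta=\xi_*\lambda$, where collapsed geodesics are
discarded. It is compactly supported in the quotient, so none of its leaves ends
at a parabolic point.

\begin{lemma}\label{transfer}
Let $(\lambda,F,G,\phi,\xi,\beta)$ and
$(\lambda_n,F_n,G_n,\phi_n,\xi_n,\beta_n)$ be as above. Assume that
$G\subset G_n$, that $\phi_n(g)\to\phi(g)$ for all $g\in G$, and that
$\beta_n\to\beta$. Then $\xi_n\to\xi$ uniformly, and
$\int_k d\lambda_n\to\int_k d\lambda$ for every test arc $k$ with a lift in $F$.
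\end{lemma}

\begin{proof}
We have $\xi_n\to\xi$ at the attracting fixed point of any $g\in G$ with
$\phi(g)$ hyperbolic. The images of these points are dense in $\partial\Hp^2$.
Choose finitely many whose images cut the circle into arcs of length less than
$\eps$. By monotonicity, $\xi_n$ is everywhere within $2\eps$ of $\xi$ for large
$n$.

Let $\mathcal G$ be the open set of geodesics meeting $F$. For large $n$, the
maps $\xi_n$ send a given compact subset of $\mathcal G$ into a fixed compact set
of geodesics. Hence the $\lambda_n$ are locally bounded on $\mathcal G$. Let
$\mu$ be the limit on $\mathcal G$ of a subsequence. Let $f$ be a continuous,
compactly supported function on the space of geodesics of $\Hp^2$, extended by
$0$ to collapsed geodesics. Then $f\circ\xi_n\to f\circ\xi$ uniformly, with
supports eventually in a fixed compact subset of $\mathcal G$. Therefore
$\xi_*\mu=\lim\beta_n=\beta=\xi_*\lambda$. Each leaf of $\beta$ has a single
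preimage, so $\mu=\lambda$ on $\mathcal G$. Thus $\lambda_n\to\lambda$ on
$\mathcal G$.

The geodesics meeting the lift of $k$ form a compact subset of $\mathcal G$. Its
boundary consists of geodesics through the ends of that lift and has
$\lambda$-measure zero. The second assertion follows.
\end{proof}

\section{Convex hulls and support planes}

We use the hyperboloid model $\Hp^3\subset\R^{3,1}$ and write $\dist$ for
hyperbolic distance. Let $C$ be the convex hull attached to a metric in
$\GF(M)$. A point $z\in\Hp^3-C$ can be written
\begin{equation}\label{polar}
z=\cosh s(z)\;x(z)+\sinh s(z)\;\nu(z),
\end{equation}
where $s(z)=\dist(z,C)$, $x(z)$ is the nearest point of $C$, and $\nu(z)$ is a
unit vector orthogonal to $x(z)$. The maps $s$ and $x$ are $1$-Lipschitz, so
$\nu$ is continuous. The plane $\Pi(z)=\nu(z)^\perp\cap\Hp^3$ supports $C$ at
$x(z)$, and $\ps{y}{\nu(z)}$ is the hyperbolic sine of the signed distance from
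$y$ to $\Pi(z)$. The open half-space $H(z)=\{y:\ps{y}{\nu(z)}>0\}$ misses $C$.

If $z\in H(w)$, the segment $[z,x(z)]$ meets $\Pi(w)$. So, for all $z,w\notin C$,
\begin{equation}\label{max}
\ps{z}{\nu(w)}\leq\ps{z}{\nu(z)}.
\end{equation}
The vector $v=\nu(z)-\nu(w)$ satisfies $\ps{x(z)}{v}\geq0\geq\ps{x(w)}{v}$.
Hence
\begin{equation}\label{orth}
\nu(z)-\nu(w)\ \text{ is orthogonal to some point of }\ [x(z),x(w)].
\end{equation}
In particular $v$ is spacelike or zero, and we put $|v|=\ps{v}{v}^{1/2}$. When
$\ps{\nu(z)}{\nu(w)}$ is positive we write it as $\cos\theta(z,w)$, with
$0\leq\theta(z,w)<\pi/2$. This is the exterior angle between the two support
planes, and $|v|=2\sin(\theta(z,w)/2)$.

Let $W$ be the universal cover of a component of $\Hp^3-C$. In formulas, a point
of $W$ stands for its image in $\Hp^3$. The universal cover of the adjacent
component of $\partial C$ is a copy of $\Hp^2$, carrying the bending lamination
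$\beta$. The retraction $x$ lifts to a $1$-Lipschitz map $q:W\to\Hp^2$, and we
set
\[
d(z,w)=\dist(q(z),q(w)).
\]

Here is the usual picture of the bending measure as seen from $W$ (\cite{EM},
\cite{KT}). The normal rays make $W$ the product of the surface $\{s=1\}$ with an
interval. The map $q$ sends this surface onto $\Hp^2$. It is injective there,
except that the preimage of a leaf of positive weight is a band of parallel
lines, one for each support plane containing the leaf. A leaf of $\beta$ and a
support plane containing it determine a \emph{wall} in $W$, the union of the rays
normal to that plane along that leaf. The walls are disjoint, and each one
separates $W$. The vector $\nu$ is constant on each wall and on the closure of
each complementary region. We transfer $\beta$ to the set of walls, spreading the
weight of a leaf over its band according to angle. Let $\tau(z,w)$ be the mass of
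the walls separating $z$ from $w$. Then $d$ and $\tau$ are pseudo-distances, and
\begin{equation}\label{sandwich}
\begin{split}
\beta\{\text{leaves separating $q(z)$ from $q(w)$}\}&\leq\tau(z,w)\\
&\leq\beta\{\text{leaves meeting }[q(z),q(w)]\}.
\end{split}
\end{equation}

Call a path from $z$ to $w$ in $W$ \emph{taut} if its image under $q$ runs
monotonically along $[q(z),q(w)]$, if it moves monotonically across each band,
and if $s$ is monotone along it. Any two points are joined by a taut path. Such a
path never returns to a wall that it has left, and it crosses each wall that it
meets, unless one of its ends lies on that wall. We shall use three properties.
\begin{itemize}
\item[T1)] $d$ and $\tau$ are additive along a taut path.
\item[T2)] Any value taken by $\nu$ on a taut path is taken on every path of $W$
with the same ends. Indeed, a value which is not taken at an end is the value on
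a wall separating the ends.
\item[T3)] $\tau(z,w)$ is the limit, under refinement, of the sums
$\sum\theta(z_{i-1},z_i)$ over the subdivisions $(z_i)$ of a taut path from $z$
to $w$. This is the definition of the bending measure \cite[\S1.11]{EM}.
\end{itemize}

Call a path \emph{short} if $\ps{y}{\nu(y')}>0$ and $\ps{\nu(y)}{\nu(y')}>0$ for
any two of its points $y,y'$. By continuity, every path can be cut into finitely
many short ones.

\begin{lemma}[Three planes]\label{three}
Let a taut path go from $z_0$ to $z_2$ through $z_1$ without leaving $H(z_1)$.
Put $\nu_i=\nu(z_i)$, and assume that the angles $\alpha_j=\theta(z_j,z_1)$,
$j=0,2$, are defined and non-zero. For any $o\in\Hp^3$, the numbers
$u_i=-\ps{o}{\nu_i}$ satisfy
\begin{equation}\label{convex}
\sin(\alpha_0+\alpha_2)\,u_1\leq\sin\alpha_2\;u_0+\sin\alpha_0\;u_2 .
\end{equation}
Moreover $\ps{\nu_0}{\nu_2}\leq\cos(\alpha_0+\alpha_2)$.
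\end{lemma}

\begin{proof}
For $j=0,2$, write $\nu_j=\cos\alpha_j\,\nu_1+\sin\alpha_j\,e_j$, where $e_j$ is
a unit vector orthogonal to $\nu_1$. Consider the convex set
$A_j=\{y\in H(z_1):\ps{y}{e_j}>0\}$. It contains $z_j$, since by \eqref{max}
\[
\sin\alpha_j\,\ps{z_j}{e_j}\geq(1-\cos\alpha_j)\ps{z_j}{\nu_1}>0 .
\]
No point $y\in A_j$ has $\nu(y)=\nu_1$, because \eqref{polar} would then give
$\ps{x(y)}{\nu_j}>0$, whereas $x(y)\in C$.

If $A_0$ met $A_2$, we could join $z_0$ to $z_2$ in $A_0\cup A_2$. This path
would be homotopic to the taut one in $H(z_1)$, so it would lift to $W$ with the
same ends, contrary to T2. Thus $A_0\cap A_2=\emptyset$. The half-spaces
$\{\ps{\cdot}{e_j}>0\}$ are unions of lines perpendicular to $\Pi(z_1)$, so they
are disjoint too. A point in one of them is no farther from its boundary than
from the other half-space. Therefore
\[
\ps{o}{e_0+e_2}\leq0\quad\text{for all }o\in\Hp^3 .
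\]
Multiplying by $\sin\alpha_0\sin\alpha_2$ gives \eqref{convex}. A non-zero
spacelike vector has products of both signs with points of $\Hp^3$, so
$\ps{e_0+e_2}{e_0+e_2}\leq0$. This means $\ps{e_0}{e_2}\leq-1$, which is the last
assertion.
\end{proof}

Inequality \eqref{convex} is the discrete form of $u''+u\geq0$. We now derive the
corresponding maximum principle.

\begin{lemma}\label{principle}
Let $o\in C$ and put $u(y)=\sinh\dist(o,\Pi(y))$. If $\tau(z,w)<\pi$, every point
$y$ of a taut path from $z$ to $w$ satisfies
\[
\cos\frac{\tau(z,w)}{2}\;u(y)\leq\max\{u(z),u(w)\}.
\]
\end{lemma}

\begin{proof}
Cut the path into short pieces, with $y$ among the subdivision points and with
angle sum $T<\pi$. Let $\nu_0,\dots,\nu_m$ be the successive values of $\nu$ at
the subdivision points, immediate repetitions being omitted. Let
$0=t_0<\dots<t_m=T$ be the partial sums of the angles between them, and let
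$u_i=-\ps{o}{\nu_i}\geq0$ be the corresponding values of $u$. Lemma \ref{three}
applies to $\nu_{i-1},\nu_i,\nu_{i+1}$, because each of the short pieces leading
from $\nu_{i-1}$ to $\nu_{i+1}$ has an end where $\nu=\nu_i$.

The numbers $c_i=\cos(t_i-T/2)\in(0,1]$ satisfy \eqref{convex} with equality.
Hence, for $0<i<m$, $u_i/c_i$ is at most a mean of $u_{i-1}/c_{i-1}$ and
$u_{i+1}/c_{i+1}$ with positive weights. The maximum of $u_i/c_i$ is therefore
attained at $i=0$ or $i=m$, and
\[
u_i\leq u_i/c_i\leq\max\{u_0,u_m\}/\cos(T/2).
\]
We conclude by refining the subdivision and using T3.
\end{proof}

The last lemma of this section says that, on a small scale, $d$ and $\tau$ can be
read from $x$ and $\nu$. Put $\ell(z,w)=\dist(x(z),x(w))$.

\begin{lemma}\label{local}
There is a constant $A$ and, for each $\eps>0$, a number $\delta\in(0,1/4)$, all
independent of $C$, with the following properties. Let $z,w\in W$ satisfy
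$1/2\leq s\leq2$.
\begin{itemize}
\item[1)] A taut path from $z$ to $w$ has length at most
$A(1+d(z,w)+\tau(z,w))$.
\item[2)] If $z$ and $w$ are at distance less than $\delta$ in $W$, then, at
$(z,w)$,
\[
\ell\leq d\leq(1+\eps)\ell\qquad\text{and}\qquad
\tau\leq\theta\leq(1+\eps)\tau .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take Lorentzian coordinates in which $x(z)=(1,0,0,0)$, and let $\|\cdot\|$ be
their Euclidean norm. A vector $v$ orthogonal to a point within distance $r$ of
$x(z)$ satisfies $|v|\leq\|v\|\leq e^r|v|$. By \eqref{orth} this applies, with
$r=d(z,w)$, to the increments of $\nu$ along any subdivision of a taut path from
$z$ to $w$. Adding them up and using T3, we get
\begin{equation}\label{norm}
\|\nu(z)-\nu(w)\|\leq e^{d(z,w)}\,\tau(z,w).
\end{equation}
When $d\leq1$, \eqref{polar} and \eqref{norm} bound $\|z-w\|$, and hence the
distance from $z$ to $w$ in $\Hp^3$, by a universal multiple of
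$|s(z)-s(w)|+d+\tau$. These three terms are additive along a taut path, and 1)
follows.

Now let $z$ and $w$ be at distance less than $\delta$, so that
$\ell\leq d\leq\delta$. All implied constants below are universal. By
\eqref{polar}, $\nu$ varies by $O(\delta)$ along the segment $[z,w]$. By T2 the
same is true along a taut path from $z$ to $w$, on which $x$ and $s$ also vary by
$O(\delta)$. So, for small $\delta$, this path is short and $\theta=O(\delta)$.
By the last assertion of Lemma \ref{three}, inserting a point into a subdivision
of a short taut path cannot increase the angle sum (this is trivial if one of the
new angles is zero). Hence $\tau\leq\theta$. In the other direction, \eqref{norm}
gives $2\sin(\theta/2)\leq e^\delta\tau$, so $\theta\leq(1+\eps)\tau$ for small
$\delta$.

Finally, let $y$ be the orthogonal projection of $x(w)$ to $\Pi(z)$. It is a
positive multiple of $x(w)+t\nu(z)$, where, by \eqref{orth},
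\[
t=\sinh\dist(x(w),y)=\ps{x(w)}{\nu(w)-\nu(z)}\leq\theta\sinh\ell .
\]
The broken line $x(z),y,x(w)$ thus has length at most $\ell+\theta\sinh\ell$ and
lies in $\overline{H(z)}\cup\overline{H(w)}$. This set is simply connected,
misses $\Int C$, and also contains the broken line $x(z),z,w,x(w)$. So the
retraction of the first line to $\partial C$ lifts to a path from $q(z)$ to
$q(w)$. Hence $d\leq\ell+\theta\sinh\ell\leq(1+\eps)\ell$ for small $\delta$.
\end{proof}

\section{The continuity of $b_\CR$}

By sections 1 and 2, Theorem 1 reduces to the following statement.

\begin{prop}\label{main}
Let $\sigma_n\to\sigma$ in $\GF(M)$, and put $\lambda_n=b(\sigma_n)$ and
$\lambda=b(\sigma)$. Then conditions {\rm a)} and {\rm b)} hold on each component
$S$ of $\partial_{\chi<0}M$.
\end{prop}

The proof occupies the rest of this section. We first place the exteriors of all
the convex cores in a single space which remembers their markings, whether or not
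$S$ is compressible.

Shrinking $N^0$ slightly, we get a compact set $K\subset\Int N$ such that $M-K$
is an open collar of $\partial M$. Let $E$ be the component of $M-K$ containing
$S$. Its universal cover $\tilde E$ has deck group $\pi_1(S)$; we fix a lift
$\tilde E\to\tilde M$ of the inclusion. For large $n$ we have
$K\subset\Int N_n$, and we may take $K\subset\Int N_n^0$. The collar which
defines the marking of $\sigma_n$ then lies in $M-K$. So the inclusion of
$E\cap\partial N_n$ in $E$ is homotopic to the marking, whose image is $S-P_n$.

Let $U_n\subset\tilde E$ be the preimage of $E-(S\cup N_n)$. The latter set is
the product of $E\cap\partial N_n$ with an interval, and the components of
$S-P_n$ are $\pi_1$-injective in $S$. Hence the components of $U_n$ are simply
connected and correspond equivariantly to those of $\tilde S-\tilde P_n$. Through
$D_n$, each of them is the universal cover of a component of $\Hp^3-C_n$, and
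section 3 applies to it. All this holds for $\sigma$ as well, with the index
omitted.

Fix a component $F$ of $\tilde S-\tilde P$, with stabiliser $G$. Let $W$ be the
corresponding component of $U$ and let $\Sigma=\{s=1\}\subset W$. Let $W_n$ be
the component of $U_n$ containing a chosen point of $W$, and let $F_n$ and $G_n$
correspond to it. By section 1, any compact subset of $W$ lies in $W_n$ for large
$n$, and $s_n,x_n,\nu_n$ converge uniformly on it to $s,x,\nu$. Since $G$ is
finitely generated, for large $n$ we have $G\subset G_n$, and so $F\subset F_n$.
The map $q_n:W_n\to\Hp^2$ is equivariant for the holonomy $\phi_n$ of the marked
hyperbolic structure given by $\partial N_n$. By the definition of $\lambda_n$,
the bending lamination of this copy of $\Hp^2$ is $\beta_n=(\xi_n)_*\lambda_n$.

\begin{lemma}\label{conv}
For all $z,w\in\Sigma$, we have $d_n(z,w)\to d(z,w)$ and
$\tau_n(z,w)\to\tau(z,w)$.
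\end{lemma}

\begin{proof}
Let $m$ stand for either $d$ or $\tau$. Fix $\eps>0$, the number $\delta$ of
Lemma \ref{local}, and a compact set $Q\subset W$ on which $2/3\leq s\leq3/2$. On
the pairs of points of $Q$ at distance at most $\delta/2$, we have
$\ell_n\to\ell$ and $\theta_n\to\theta$ uniformly. Lemma \ref{local}, applied to
$C$ and to $C_n$, shows that uniformly on these pairs
\begin{equation}\label{compare}
m_n\leq(1+\eps)\,m+o(1)\qquad\text{and}\qquad m\leq(1+\eps)\,m_n+o(1).
\end{equation}

Take for $Q$ a $\sigma$-taut path from $z$ to $w$, and cut it into pieces of
length at most $\delta/2$. Sum the first inequality of \eqref{compare} over the
pieces, using the triangle inequality for $m_n$ and T1 for $m$. Since $\eps$ is
arbitrary, we get $\limsup m_n(z,w)\leq m(z,w)$.

In particular $d_n(z,w)$ and $\tau_n(z,w)$ are bounded. By Lemma \ref{local}, the
$\sigma_n$-taut paths from $z$ to $w$ have bounded length, and $s_n$ tends
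uniformly to $1$ along them. So for large $n$ they lie in a fixed set $Q$ as
above, and they can be cut into a bounded number of pieces of $\sigma$-length at
most $\delta/2$. Summing the second inequality of \eqref{compare} in the same way
gives $m(z,w)\leq\liminf m_n(z,w)$.
\end{proof}

\begin{lemma}\label{plane}
After composing the maps $q_n$ with suitable isometries of $\Hp^2$, we have
$q_n\to q$ pointwise on $\Sigma$, $\phi_n(g)\to\phi(g)$ for all $g\in G$, and
$\beta_n\to\beta$.
\end{lemma}

\begin{proof}
Recall that $q(\Sigma)=\Hp^2$. By Lemma \ref{conv}, we can arrange that
$q_n\to q$ at three points whose images are not collinear. A point of $\Hp^2$ is
determined by its distances to these three images, so $q_n\to q$ on all of
$\Sigma$. The relation $\phi_n(g)q_n(z)=q_n(gz)$ then gives
$\phi_n(g)\to\phi(g)$.

A geodesic which meets the interior of a triangle separates two of its vertices.
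So \eqref{sandwich} and Lemma \ref{conv}, applied to large triangles, show that
the $\beta_n$ are locally bounded. Let $\beta_\infty$ be the limit of a
subsequence; it is a measured lamination. Suppose that $q(z)$ and $q(w)$ lie on
none of the countably many leaves of positive weight of $\beta$ or
$\beta_\infty$. By \eqref{sandwich}, the segment $[q(z),q(w)]$ has measure
$\lim\tau_n(z,w)$ for $\beta_\infty$ and $\tau(z,w)$ for $\beta$. These numbers
are equal. The two laminations thus have the same transverse measure, and
$\beta_\infty=\beta$.
\end{proof}

Since $F$ was arbitrary, Lemmas \ref{plane} and \ref{transfer} prove condition
a).

\medskip
We turn to condition b). Let $k$ be a test arc meeting $P$, and let $\tilde k$ be
a lift of $k$. It crosses a component $p$ of $\tilde P$; let $g$ generate the
stabiliser of $p$. Let $F$ and $F'$ be the components of $\tilde S-\tilde P$ on
the two sides of $p$. We apply the above to both, and use primes for the objects
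attached to $F'$.

If $F_n\neq F'_n$, then $p$ is a component of $\tilde P_n$ and
$\int_k d\lambda_n\geq\pi$. Discarding these indices, we may assume that
$F_n=F'_n$ for all $n$. Then $W_n=W'_n$, and $(q'_n,\xi'_n)$ differs from
$(q_n,\xi_n)$ by an isometry of $\Hp^2$.

The set $B=\{y\in\Hp^2:\dist(y,\phi(g)y)\leq\eta\}$ is a horodisc centred at
$\xi(p)$. Define $B'$ in the same way from $\phi'(g)$. We fix $\eta>0$ so small
that $B$ and $B'$ meet no leaf of $\beta$ and $\beta'$, and map to the two sides
of the slab at the fixed point of $\rho(g)$. Choose $z\in\Sigma$ and
$w\in\Sigma'$ with $q(z)\in\Int B$ and $q'(w)\in\Int B'$. The slab is then
bounded by $\Pi(z)$ and $\Pi(w)$.

\begin{claim}\label{pi}
We have $\liminf\tau_n(z,w)\geq\pi$.
\end{claim}

\begin{proof}
Let $\Pi_0$ be the vertical plane midway between $\Pi(z)$ and $\Pi(w)$. It has a
unit normal $e$ with $\ps{\nu(z)}{e}=1$ and $\ps{\nu(w)}{e}=-1$. So, for large
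$n$, a $\sigma_n$-taut path from $z$ to $w$ contains a point $y_n$ with
$\ps{\nu_n(y_n)}{e}=0$. The support plane $\Pi_n(y_n)$ is perpendicular to
$\Pi_0$.

Take $o\in\Pi_0$ so high that the closed disc of $\Pi_0$ with centre $o$ and
radius $1$ lies in $\Int C$. For large $n$ this disc lies in $\Int C_n$, so it
misses $\Pi_n(y_n)$. The point of $\Pi_n(y_n)$ nearest to $o$ belongs to $\Pi_0$,
hence $\dist(o,\Pi_n(y_n))\geq1$. Whenever $\tau_n(z,w)<\pi$, Lemma
\ref{principle} therefore gives
\[
\cos\frac{\tau_n(z,w)}{2}\;\sinh 1\leq
\max\{\sinh\dist(o,\Pi_n(z)),\ \sinh\dist(o,\Pi_n(w))\}.
\]
The right-hand side tends to $\sinh\dist(o,\Pi(z))$, which is as small as we wish
if $o$ is high enough.
\end{proof}

It remains to see that this bending is carried by leaves close to $p$. Let
$J_n=[q_n(z),q_n(w)]$, and let $Z_n$ be the set of leaves of $\lambda_n$ in $F_n$
whose image under $\xi_n$ meets $J_n$. Using $q'_n$ and $\xi'_n$ instead would
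give the same set. By \eqref{sandwich} and Claim \ref{pi},
$\liminf\lambda_n(Z_n)\geq\pi$.

\begin{claim}\label{cross}
The mass of the leaves of $Z_n$ which miss $\tilde k$ tends to $0$.
\end{claim}

\begin{proof}
Choose small open arcs $O^-,O^+\subset\partial\tilde S$ around the ends of $p$,
so that every geodesic from $O^-$ to $O^+$ meets $\tilde k$. Their complement
consists of two closed arcs, $I$ on the side of $F$ and $I'$ on the side of $F'$.
The arc $\xi(I)$ misses $\xi(p)$, and it exhausts the rest of the circle as
$O^\pm$ shrink. So we may assume that $q(z)$ lies in the open half-plane bounded
at infinity by $\xi(I)$, and likewise for $q'(w)$ and $\xi'(I')$. By Lemmas
\ref{plane} and \ref{transfer}, for large $n$ the points $q_n(z)$ and $q_n(w)$
lie in the open half-planes bounded by $\xi_n(I)$ and $\xi_n(I')$ respectively.
If a leaf has both ends in $O^+$, or both in $O^-$, these two half-planes are on
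the same side of its image, so it is not in $Z_n$. Thus a leaf of $Z_n$ which
misses $\tilde k$ has an end in $I$ or in $I'$. By symmetry it is enough to treat
$I$.

The isometry $\phi_n(g)$ moves the ends of $J_n$ by $d_n(z,gz)$ and $d_n(w,gw)$.
By Lemma \ref{conv}, both numbers are less than $\eta$ for large $n$.
Displacement functions are convex, so $\phi_n(g)$ moves every point of $J_n$ by
less than $\eta$. Since $\phi_n(g)\to\phi(g)$, the segments $J_n$ can accumulate
in the closed disc only on $\overline B=B\cup\{\xi(p)\}$.

Let $Y$ be the set of geodesics of $\Hp^2$ which meet $B$ and have an end in
$\xi(I)$. It is compact, because $\overline B$ and $\xi(I)$ are disjoint compact
sets, and $\beta(Y)=0$. Since $\xi_n\to\xi$ uniformly, the images of the leaves
of $Z_n$ with an end in $I$ eventually lie in any given neighbourhood of $Y$. As
$\beta_n\to\beta$, their mass tends to $0$.
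\end{proof}

Hence $\liminf\int_k d\lambda_n\geq\liminf\lambda_n(Z_n)\geq\pi$, which is
condition b). This completes the proof of Proposition \ref{main} and of
Theorem~1.\qed

\end{document}
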